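\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\N}{\mathbb{N}}

\title{A short proof of Bowen's theorem on products and sums in $2$-colorings of $\mathbb{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bowen proved that every $2$-coloring of $\N$ admits arbitrarily large distinct $x_1,\dots,x_n$ that share a color with their initial products and their total sum. We give a short proof that uses only van der Waerden's theorem and Ramsey's theorem for pairs. The same argument puts all the initial sums in that color as well.
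\end{abstract}

\section{Introduction}

Much of the work on Ramsey patterns that mix addition and multiplication goes back to a conjecture of Hindman.

\begin{conjecture}\label{conj}
Whenever $\N$ is split into finitely many classes, one class contains $x$, $y$, $xy$ and $x+y$ for some $x,y\in\N$.
\end{conjecture}

For two colors, Graham and Hindman verified this by computer \cite{H}. Moreira \cite{Mor} obtained the pattern $\{x,xy,x+y\}$ for any number of colors. Building on his method, Bowen \cite{B} showed that two colors always admit arbitrarily large solutions, and extended this to $n$ variables. We give a short proof of Bowen's theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Let $n,M\in\N$. For every $2$-coloring of $\N$ there are distinct $x_1,\dots,x_n>M$ for which the set
$$\{x_i,\ x_1\cdots x_i,\ x_1+\dots+x_i : 1\le i\le n\}$$
is monochromatic.
\end{theorem}

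The statement in \cite[Theorem 1.1]{B} has the same terms and products, but only the sum with $i=n$. A few more lines also recover \cite[Theorem 1.2]{B}.

\begin{theorem}\label{second}
Let $k,M\in\N$. For every $2$-coloring of $\N$ there are distinct $x,y>M$ for which $\{x,y,xy,x+ky\}$ is monochromatic.
\end{theorem}

The proof in \cite{B} uses minimal idempotents in $(\beta\N,\cdot)$, a colorful extension of Hindman's theorem, an IP$_r^*$ van der Waerden theorem for piecewise syndetic sets, and a six-step case analysis when a color is multiplicatively thick. Alweiss, Bowen and Sabok \cite{ABS} later gave two simpler proofs for two variables, which even produce $\{x,y,xy,x+iy:i\le k\}$. Their first proof rests on the polynomial van der Waerden theorem, and their second on an IP$_r^*$ van der Waerden theorem and multiplicatively central sets. A recent preprint of OpenAI \cite{O} gives a proof of Conjecture \ref{conj} and of its extension to all subset sums and products of $n$ variables. That result contains Theorem \ref{main}, but its proof requires nilsequences and the inverse theorem for the Gowers norms.

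The proof below uses none of these results, and it is the same for every $n$. Its only inputs are the classical theorems of van der Waerden and Ramsey.

\subsection{Techniques}

Think of $z$ as one very large number. Call $d$ a \emph{period} if adding a simple rational multiple of $d$ to $gz+s$ does not change its color, for all small $g$ and $s$. Van der Waerden's theorem gives a $z$ with periods of every precision. We then ask whether multiplication by a fixed $t$ can change the color of arbitrarily precise periods.

Suppose it can. By Ramsey's theorem we find such periods $d_1,d_2,\dots$ whose ratios $d_j/d_i$ are all red, say. Multiplication by $t$ leaves the ratios alone, so we can make the $d_j$ themselves blue. After the sequence is thinned out, either
$$(fd_1z,\ d_2/d_1,\ \dots,\ d_n/d_{n-1})$$
is a red solution for some $f$, or
$$(d_1z,\ d_2,\ \dots,\ d_n)$$
is a blue solution.

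Suppose it cannot. Then a product of increasingly precise periods has the color of its last factor. Sums of such periods are again periods, so it only remains to make the sums monochromatic, and Ramsey's theorem does this.

Several of these ideas come from earlier work. The telescoping products are those of Moreira's proof \cite{Mor}, and correcting a color by a dilation $f$ is a device of Bowen and Sabok \cite{BS}. The plan of splitting into two cases is Bowen's. So is the use of two step sizes of one color whose ratio has the other color; see \cite[Section 3.2]{B} and also \cite[Claim 3.4]{ABS}. The number $z$ stands for a multiply recurrent point in the sense of Furstenberg and Weiss \cite{FW}, and limits of the colors of $gz+s$ along an ultrafilter are used in \cite[Section 3]{HSTXY}. The sums in the second case are handled as in the standard deduction of Schur's theorem from Ramsey's. The new step is to split into cases according to the colors of the periods of a single $z$, fixed in advance. This removes both the colorful Hindman theorem and the analysis of thick colorings.

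\section{Background information}

We write $\N=\{1,2,\dots\}$ and $[K]=\{1,\dots,K\}$. An interval of length $W$ is a set of $W$ consecutive elements of $\N$. We quote two results.

\begin{theorem}[van der Waerden \cite{vdW}]\label{vdw}
For all $L,r\in\N$ there is a $W\in\N$ such that every $r$-colored interval of length $W$ contains a monochromatic progression $z,z+e,\dots,z+Le$ with $e\ge1$.
\end{theorem}

\begin{theorem}[Ramsey \cite{R}]\label{ramsey}
If the two-element subsets of $\N$ are finitely colored, then there is an infinite set all of whose two-element subsets have the same color.
\end{theorem}

We also use the diagonal argument: given countably many sequences, each taking finitely many values, there is one subsequence of indices along which each of them is eventually constant.

\section{Proofs of the main results}

Fix a coloring $c:\N\to\{\text{red},\text{blue}\}$ and $n,M\in\N$.

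\subsection{A limit coloring and its periods}

\begin{lemma}\label{limit}
There is a sequence $z_m\to\infty$ in $\N$ with the following properties.
\begin{enumerate}
\item For all integers $g\ge1$ and $s\ge0$, the color $c(gz_m+s)$ is the same for all large $m$. We denote it by $\Phi(g,s)$.
\item For every $L\in\N$ there is an $e\in\N$ such that $\Phi(g,s+gie)=\Phi(g,s)$ for all $g,i\in[L]$ and $0\le s\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $e\in\N$ is an \emph{$L$-step at $z$} if
$$c(g(z+ie)+s)=c(gz+s)\qquad\text{for all } g,i\in[L],\ 0\le s\le L.$$
Put $W_0=1$. Given $W_{L-1}$, color each $z\in\N$ by the finite table
$$\big(c(g(z+a)+s): g\in[L],\ 0\le s\le L,\ 0\le a<W_{L-1}\big).$$
If $z,z+e,\dots,z+Le$ have the same table, then $e$ is an $L$-step at every point of $[z,z+W_{L-1})$. Take $W$ from Theorem \ref{vdw}, with $r$ the number of possible tables, and put $W_L=W+W_{L-1}$. Then every interval of length $W_L$ contains an interval of length $W_{L-1}$ all of whose points have an $L$-step in $[W_L]$.

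Start with $[m,m+W_m)$ and pass to such subintervals for $L=m,\dots,1$ in turn. We end at a point $z_m\ge m$ that has an $L$-step $e_{L,m}\in[W_L]$ for every $L\le m$. Pass to a subsequence of the indices $m$ along which $c(gz_m+s)$ is eventually constant for each $(g,s)$, and $e_{L,m}$ is eventually constant for each $L$. Then (1) holds, and (2) holds with $e$ the eventual value of $e_{L,m}$.
\end{proof}

We keep $(z_m)$ and $\Phi$ fixed from now on. Let $Q_K=\{a/b:a,b\in[K]\}$.

\begin{definition}\label{period}
The set $P_K$ of \textbf{$K$-periods} consists of those $d\in\N$ such that
$$qd\in\N\quad\text{and}\quad\Phi(g,s+qd)=\Phi(g,s)$$
for all $q\in Q_K$, $g\in[K]$ and $0\le s\le K$. A sequence is \textbf{deep} if, for every $K$, all but finitely many of its terms lie in $P_K$.
\end{definition}

Clearly $P_1\supseteq P_2\supseteq\cdots$. A $K$-period is divisible by each of $1,\dots,K$, and in particular is at least $K$.

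\begin{lemma}\label{facts}
\
\begin{enumerate}
\item Every $P_K$ is nonempty.
\item If $d\in P_K$ and $d'\in P_{K'}$ with $K'\ge K+Kd$, then $d+d'\in P_K$.
\item If $(d_j)$ is deep and $u,v\in\N$, then $(ud_j/v)$ is deep.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $e$ from Lemma \ref{limit} with $L=K(K!)^2$, and let $d=(K!)^2e$. For $q\in Q_K$ and $g\in[K]$ we have $qd=gie$, where $i=q(K!)^2/g\in[L]$. Hence $d\in P_K$.

For (2), let $q,g,s$ be as in Definition \ref{period}. Since $s+qd\le K'$, we have $\Phi(g,s+qd+qd')=\Phi(g,s+qd)=\Phi(g,s)$.

For (3), note that $(u/v)Q_K\subseteq Q_{uvK}$, and so $(u/v)P_{uvK}\subseteq P_K$.
\end{proof}

Call $c$ \textbf{mixed} if there is a $t\in\N$ such that every $P_K$ contains some $d$ with $c(td)\ne c(d)$. Otherwise call $c$ \textbf{invariant}. Theorem \ref{main} follows from Propositions \ref{mixed} and \ref{invariant}, which treat these two cases.

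\subsection{The mixed case}

Both solutions described in the introduction come from one greedy construction.

\begin{lemma}\label{greedy}
Let $\gamma$ be a color, and let $G\subseteq\N$ be a nonempty set with $\Phi(g,0)=\gamma$ for all $g\in G$. Suppose that for every $g\in G$ and $K\in\N$ there is an $x\in P_K$ of color $\gamma$ with $gx\in G$. Then the conclusion of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Fix $g\in G$. For $i=2,\dots,n$ in turn, take $K>M+g+x_2+\dots+x_{i-1}$ and choose $x_i\in P_K$ of color $\gamma$ with $gx_2\cdots x_i\in G$. Then $M<x_2<\dots<x_n$. By Definition \ref{period} with $q=1$, we have $\Phi(g,x_2+\dots+x_i)=\Phi(g,x_2+\dots+x_{i-1})$ for $i\ge2$. Therefore
$$\Phi(g,\,x_2+\dots+x_i)=\gamma=\Phi(gx_2\cdots x_i,\,0)\qquad(1\le i\le n),$$
where empty sums are $0$ and empty products are $1$.

Now put $x_1=gz_m$. For large $m$, the left side is the color of $x_1+\dots+x_i$, the right side is the color of $x_1\cdots x_i$, and $x_1$ exceeds $M,x_2,\dots,x_n$.
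\end{proof}

\begin{proposition}\label{mixed}
The conclusion of Theorem \ref{main} holds if $c$ is mixed.
\end{proposition}

\begin{proof}
There are a $t\in\N$ and a deep sequence $(d_j)$ in $\N$ with $c(td_j)\neq c(d_j)$ for all $j$. Passing to a subsequence, we may assume that the $d_j$ have one color and that each is a proper divisor of the next. By Theorem \ref{ramsey} we may also assume that all the ratios $d_j/d_i$ with $i<j$ have one color, say red. If the $d_j$ are red too, replace every $d_j$ by $td_j$. This keeps the ratios, and the sequence stays deep by Lemma \ref{facts}(3). So we have a deep sequence with \emph{blue terms and red ratios}.

Suppose first that for some $f\in\N$ the set
$$G=\{fd_j: j\in\N,\ \Phi(fd_j,0)\text{ is red}\}$$
is infinite. Given $g=fd_i\in G$ and $K\in\N$, Lemma \ref{facts}(3) lets us choose $j>i$ with $fd_j\in G$ and $x=d_j/d_i\in P_K$. Then $x$ is red and $gx=fd_j\in G$, so Lemma \ref{greedy} applies.

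Otherwise, for every $f\in\N$, the color $\Phi(fd_j,0)$ is blue for all large $j$. In particular
$$G=\{g\in\N:\Phi(g,0)\text{ is blue}\}$$
is nonempty. Given $g\in G$ and $K\in\N$, take $x=d_j$ with $j$ large. Then $x\in P_K$, $x$ is blue and $gx\in G$, so Lemma \ref{greedy} applies again.
\end{proof}

\subsection{The invariant case}

\begin{proposition}\label{invariant}
The conclusion of Theorem \ref{main} holds if $c$ is invariant.
\end{proposition}

\begin{proof}
For every $t\in\N$ there is a $\kappa(t)$ such that $c(td)=c(d)$ for all $d\in P_{\kappa(t)}$. Put $K_1=M+1$. Given $K_i$, pick any $w_i\in P_{K_i}$ and then choose $K_{i+1}\ge K_i+K_iw_i$ so large that
\begin{equation}\label{growth}
K_{i+1}\ge\kappa(t)\qquad\text{for all } t\le(w_1+\dots+w_i)^n.
\end{equation}
Then $w_i\ge K_i>M+w_1+\dots+w_{i-1}$. Also $w_i+\dots+w_j\in P_{K_i}$ whenever $i\le j$, by Lemma \ref{facts}(2) and downward induction on $i$.

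Give each pair $i<j$ the color of $w_i+\dots+w_{j-1}$. By Theorem \ref{ramsey} there are $i_1<\dots<i_{n+1}$ all of whose pairs have the same color $\gamma$. Let
$$x_r=\sum_{i_r\le i<i_{r+1}}w_i\qquad(1\le r\le n).$$
Then $M<x_1<\dots<x_n$, and every $x_r$ and every $x_1+\dots+x_r$ has color $\gamma$. For $r\ge2$, the number $t=x_1\cdots x_{r-1}$ is at most $(w_1+\dots+w_{i_r-1})^n$. Thus \eqref{growth} gives $x_r\in P_{K_{i_r}}\subseteq P_{\kappa(t)}$, and
$$c(x_1\cdots x_r)=c(tx_r)=c(x_r)=\gamma.$$
So the initial products have color $\gamma$ as well.
\end{proof}

This completes the proof of Theorem \ref{main}. The second theorem can be read off from the same constructions.

\begin{proof}[Proof of Theorem \ref{second}]
Take $n=2$ and assume, as we may, that $M\ge k$.

If $c$ is mixed, the proof of Lemma \ref{greedy} gives $x_2\in P_K$ with $K>k+g$. Hence $\Phi(g,kx_2)=\Phi(g,0)=\gamma$, and $x=gz_m$, $y=x_2$ work for large $m$.

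If $c$ is invariant, assume also that $M\ge\kappa(k)$, and take $x_1,x_2$ from the proof of Proposition \ref{invariant}. Put $x=kx_2$ and $y=x_1$. Both $x_2$ and $x_1+x_2$ lie in $P_{\kappa(k)}$, so $x$ and $x+ky=k(x_1+x_2)$ have color $\gamma$. Since $kx_1\le x_1^2$, condition \eqref{growth} gives $x_2\in P_{\kappa(kx_1)}$, so $xy=(kx_1)x_2$ has color $\gamma$ too.
\end{proof}

\section{Concluding remarks}

The number of colors matters only in Proposition \ref{mixed}, where we twice use that a color other than red is blue. The three lemmas and Proposition \ref{invariant} hold for every finite coloring, with the same proofs. With three colors the ratios $d_j/d_i$, the terms $d_j$ and the limits $\Phi(fd_j,0)$ could receive three different colors, and the argument would stop there.

We have not recovered the progressions of \cite{ABS}, and we do not control products such as $x_2x_3$ that are not initial. It would be interesting to know whether an argument of similar length gives all subset sums and products in two colors.

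\end{document}
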